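# Positivity of the Wang–Yau energy beyond admissibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yau proved that their quasi-local energy is nonnegative for admissible time functions. Admissibility requires a solution of Jang's equation whose generalized boundary mean curvature is positive. We remove both requirements for an explicit open class of time functions that depends only on the boundary metric. For all other time functions with convex projection, we replace positivity of the generalized mean curvature by an explicit negative lower bound. We also show that the sharp Shi–Tam inequality holds whenever $H>-2\sqrt K$. The proofs use neither an asymptotically flat extension nor the positive mass theorem.

## 1. Introduction

Let $(\Omega,g,p)$ be a smooth, compact, connected, oriented three-dimensional initial data set satisfying the dominant energy condition $\mu\ge|J|$. Let its boundary $\Sigma$ be a sphere, with metric $\sigma$, Gauss curvature $K$, outward normal $\nu$ and mean curvature $k$. Put $P=\operatorname{tr}_\Sigma p$ and $\varpi=p(\nu,\cdot)|_{T\Sigma}$. We assume $k>|P|$, so the mean curvature vector is spacelike.

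For $\tau\in C^\infty(\Sigma)$ write
$$q=|\nabla\tau|^2,\quad W=\sqrt{1+q},\quad \rho=\Delta\tau,\quad \hat\sigma=\sigma+d\tau^2,\quad \mathcal K=K+W^{-2}\det\nabla^2\tau .$$
The Gauss curvature of $\hat\sigma$ is $\mathcal K/W^2$. When it is positive, let $\mathcal M(\hat\sigma)$ be the total mean curvature of the convex isometric embedding of $\hat\sigma$ in $\mathbb R^3$. The generalized mean curvature in the normal frame boosted by $\phi$ is
$$h_\phi=W(k\cosh\phi+P\sinh\phi)+(\varpi+d\phi)(\nabla\tau).$$
The Wang–Yau energy [WY, §2 and Theorem A] is given by
$$8\pi E(\Sigma,\tau)=\mathcal M(\hat\sigma)-\mathfrak H,\qquad \mathfrak H=\min_\phi\int_\Sigma h_\phi .$$

### Previous results

Theorem A of [WY] states that $E\ge0$ if $\tau$ is *admissible*, which means:

1. $\mathcal K>0$.
2. Jang's equation has a solution $f$ on $\Omega$ with $f|_\Sigma=\tau$.
3. $h_{\rm Jang}>0$, where $h_{\rm Jang}=h_\phi$ for $\sinh\phi=-\nu(f)/W$.

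The case $\tau=0$ is due to Liu and Yau [LY]. Both results build on Shi and Tam [ST].

Condition (2) has since been relaxed to allow blow-up of $f$, by Alaee–Khuri–Yau [AKY], Zhao–Andersson–Yau [ZAY] and Chow [Ch]. Chow proves positivity and rigidity for spin data in all dimensions. All these results keep condition (3), which depends on the solution of a nonlinear equation in the interior. Whether (3) can be removed is asked in [ZAY, §3].

The Shi–Tam inequality likewise assumes positive mean curvature. Bär [B1] and Frenck–Hanke–Hirsch [FHH] allow negative mean curvature, with upper bounds that depend on its lower bound. Bär [B2] showed that some lower bound is needed in general.

### New results

Call $(\sigma,\tau)$ *pinched* if the trace-free Hessian of $\tau$ satisfies
$$|\mathring\nabla^2\tau|^2<2K\,(1+|\nabla\tau|^2).\tag{P}$$
This is equivalent to $\mathcal K>\rho^2/4W^2$, so it implies (1). It involves neither $\Omega$ nor $k$, $P$, $\varpi$. It is not a smallness condition: on a round sphere it holds for first spherical harmonics of every amplitude.

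**Theorem 1.** *We have $E(\Sigma,\tau)\ge0$ in each of the following cases.*

**(A)** *The pair $(\sigma,\tau)$ is pinched. Neither (2) nor (3) is assumed. If in addition $E=0$, then $(\Omega,g,p)$ is locally a spacelike hypersurface of Minkowski space.*

**(B)** *Conditions (1) and (2) hold, and $h_{\rm Jang}>-2\sqrt{\mathcal K}$.*

Part (B) contains Theorem A of [WY]. Remark 9 removes (2) from it as well, using results of [Ch]. Part (B) follows from the next theorem.

**Theorem 2.** *Let $(\Omega,g)$ be a compact, connected, oriented three-manifold whose boundary is a sphere with $K>0$. Suppose that a smooth vector field $X$ and a smooth function $w\ge0$ satisfy*
$$R-2|X|^2+2\operatorname{div}X+4w^2-4|dw|\ge0 .$$
*If $H:=k-\langle X,\nu\rangle-2w>-2\sqrt K$ on $\Sigma$, then $\int_\Sigma H\le\mathcal M(\sigma)$.*

For $X=0$ and $w=0$ this is the Shi–Tam inequality, with its sharp constant and with $k>0$ weakened to $k>-2\sqrt K$.

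Schoen asked for a proof of positivity that avoids asymptotically flat extensions and the positive mass theorem. Mondal and Yau [MY] gave one for a perturbative class of data. The proofs below are of this kind, and they cover the Brown–York, Liu–Yau and Wang–Yau energies in dimension three.

We do not decide whether (1) alone implies $E\ge0$.

**Method.** Witten's identity turns the energy condition into a spectral constraint on $\Sigma$, as in [Ra, HMR]. We maximize $\mathfrak H$ under this constraint. The key observation, Lemma 5, is that the critical Dirac operator has at most two independent zero modes. A maximizer therefore produces a surface in Minkowski space, which we compare with the reference surface by integral formulas of Herglotz type. Obtaining surfaces from extremal Dirac eigenvalue problems is an idea found in [Am].

**Conventions.** On $\Sigma$, all traces, determinants, contractions and integrals refer to $\sigma$. We write $W^{j,*}=\bigcap_{s<\infty}W^{j,s}$. We often use that the derivative of a Sobolev function vanishes almost everywhere on each level set.

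## 2. Stable Dirac potentials

Let $\mathsf D$ be the Dirac operator of $(\Sigma,\sigma)$ on $S^+\oplus S^-$. It is invertible. Let $D_0$ be $\mathsf D$ plus a smooth real function, and assume that $D_0$ is invertible.

A *potential* $\mathcal V$ is a bounded measurable field of nonnegative Hermitian endomorphisms. It is *stable* if $\mathcal V^{1/2}D_0^{-1}\mathcal V^{1/2}\le1$. Since this operator is compact and self-adjoint, stability is equivalent to injectivity of $D_0-\theta\mathcal V$ for $0\le\theta<1$.

Stability is also equivalent to $(D_0^{-1}\mathcal Vu,\mathcal Vu)\le(\mathcal Vu,u)$ for all $u\in L^2$. As $D_0^{-1}$ is compact, it is preserved by weak-$*$ limits. A *zero mode* is a solution of $D_0\psi=\mathcal V\psi$. Zero modes lie in $W^{1,*}$.

**Lemma 3.** *Let $\mathcal C$ be a convex set of potentials containing all small positive constants. Let $\mathcal F:\mathcal C\to[-\infty,\infty)$ be concave and finite at those constants. Suppose that $\mathcal V$ maximizes $\mathcal F$ among the stable elements of $\mathcal C$. Then there are linearly independent zero modes $\psi_1,\dots,\psi_r$, with $r\ge0$, such that $\mathcal V$ maximizes*
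$$\mathcal V'\mapsto\mathcal F(\mathcal V')-\sum_i(\mathcal V'\psi_i,\psi_i)$$
*over all of $\mathcal C$.*

*Proof.* Let $\mathcal Z$ be the space of zero modes. Suppose that $\mathcal V'\in\mathcal C$ and that the form $\mathcal V'-\mathcal V$ is negative definite on $\mathcal Z$. We claim that $\mathcal V_s=\mathcal V+s(\mathcal V'-\mathcal V)$ is stable for small $s>0$.

Otherwise there are $s_j\downarrow0$, $\theta_j\in[0,1)$ and $L^2$-unit spinors $u_j$ with $D_0u_j=\theta_j\mathcal V_{s_j}u_j$. A subsequence converges in $L^2$ to some $u\ne0$. Stability of $\mathcal V$ forces $\theta_j\to1$ and $u\in\mathcal Z$. Pairing with $u$ gives
$$(\theta_j-1)(\mathcal Vu_j,u)+\theta_js_j((\mathcal V'-\mathcal V)u_j,u)=0 .$$
Both terms have negative real part for large $j$. This proves the claim.

Concavity now gives $\mathcal F(\mathcal V')\le\mathcal F(\mathcal V)$ for all such $\mathcal V'$. Small constants are among them, because $\mathcal V$ is positive definite on $\mathcal Z$. So Slater's condition holds, and the convex multiplier theorem gives a positive semidefinite multiplier for the constraint $(\mathcal V'-\mathcal V)|_{\mathcal Z}\le0$. Diagonalizing it gives the $\psi_i$. ∎

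Until §7 we take $D_0=\mathsf D$. A pair $(a,b)$ of bounded nonnegative functions is *stable* if $\frac12\operatorname{diag}(a,b)$ is. Write spinors as $\xi+\eta\in S^+\oplus S^-$. The operator $\mathcal V^{1/2}\mathsf D^{-1}\mathcal V^{1/2}$ is off-diagonal, with mutually adjoint blocks. Hence stability is equivalent to each of
$$\mathsf D\xi=\tfrac b2\eta\ \Longrightarrow\ \int a|\xi|^2\le\int b|\eta|^2,\tag{2.1}$$
$$\mathsf D\eta=\tfrac a2\xi\ \Longrightarrow\ \int b|\eta|^2\le\int a|\xi|^2 .\tag{2.2}$$

In a suitably oriented stereographic coordinate write $\sigma=\ell^2|dz|^2$, $\hat\xi=\ell^{1/2}\xi$ and $\hat\eta=\ell^{1/2}\eta$. Then $\hat\xi\sqrt{dz}$ and $\hat\eta\sqrt{d\bar z}$ are invariantly defined, and the two Dirac equations read
$$\partial_{\bar z}\hat\xi=\tfrac14\ell b\,\hat\eta,\qquad \partial_z\hat\eta=-\tfrac14\ell a\,\hat\xi .\tag{2.3}$$
In particular, $(a,b)$ is stable for $\sigma$ if and only if $\lambda^{-1/2}(a,b)$ is stable for the conformal metric $\lambda\sigma$.

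**Lemma 4.** *Every stable pair satisfies $\int_{B_r}a\int_{B_r}b\le C(\sigma)r^2$ on all balls. On the unit round sphere, $\int a\int b\le64\pi^2$.*

*Proof.* Put $I_a=\frac14\int\ell a\,(1+|z|^2)^{-1}d^2z$, and define $I_b$ likewise. Take $\hat\eta=(1,z)/(1+|z|^2)$, with values in $\mathbb C^2$, and solve the first equation of (2.3):
$$\hat\xi(z)=\frac1{4\pi}\int\frac{(\ell b\hat\eta)(\zeta)}{z-\zeta}\,d^2\zeta .$$
Then $z\hat\xi_1-\hat\xi_2=I_b/\pi$, so $|\hat\xi|^2\ge I_b^2\pi^{-2}(1+|z|^2)^{-1}$. Now (2.1) gives $I_aI_b\le\pi^2$.

On the unit sphere $I_a=\frac18\int a$. In general, center $z$ at the center of the ball by a rotation of the Riemann sphere, and use the coordinate $z/r$. In that coordinate $I_a\ge cr^{-1}\int_{B_r}a$, and similarly for $b$. ∎

**Lemma 5.** *A nonzero zero mode of a stable pair vanishes nowhere. Hence there are at most two linearly independent zero modes, and two independent ones are independent at every point.*

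*Proof.* Suppose that $\xi+\eta$ vanishes at $z=0$. By Hölder continuity, $\xi/z$ and $\eta/z$ are in $L^2$. Away from $0$,
$$\mathsf D(\xi/z)=\tfrac b2\,\eta/z,\qquad \mathsf D(\eta/\bar z)=\tfrac a2\,\xi/\bar z .$$
These equations hold on all of $\Sigma$, since an element of $W^{-1,2}$ supported at a point is zero. Apply (2.1) to the first and (2.2) to the second. The two inequalities are opposite, so
$$I:=\int a|\xi/z|^2=\int b|\eta/z|^2 .$$

Solve $\mathsf D\eta'=\frac a2\xi/z$. By (2.2), $\int b|\eta'|^2\le I$. By self-adjointness, $\int b\langle\eta',\eta/z\rangle=I$. Therefore $\int b|\eta'-\eta/z|^2\le0$.

So $\eta'=\eta/z$ almost everywhere on $\{b>0\}$, and their derivatives also agree almost everywhere there. But (2.3) gives $\partial_z(\hat\eta'-\hat\eta/z)=\hat\eta/z^2$. Thus $b\eta=0$. Then $\mathsf D\xi=0$, so $\xi=0$, and then $\eta=0$. ∎

## 3. Zero modes and surfaces in Minkowski space

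Let $\mathbf X=(t,x):\Sigma\to\mathbb R\times\mathbb R^3$ be of class $W^{2,*}$. Suppose that it pulls the Minkowski metric back to $N\sigma$ with $N\ge0$, and put $Q=N+|\nabla t|^2$.

On $\{N>0\}$ the map $x$ is an immersion with metric $N\sigma+dt^2$. Given a unit normal $\nu_x$, define there
$$A=-\nu_x\cdot\nabla^2x,\qquad T=\frac{(\operatorname{tr}A)\sigma-A}{\sqrt{NQ}},\qquad \omega=-\frac{A(\nabla t,\cdot)}{\sqrt{NQ}}=T(\nabla t,\cdot)-(\operatorname{tr}T)\,dt .$$
The density $T\,dA$ is the Newton tensor of $x$ times its area element. The Newton tensor is divergence free by the Codazzi equation. So if $N>0$ everywhere, every smooth vector field $V$ satisfies
$$\int T\cdot\mathcal L_V(N\sigma+dt^2)=0 .\tag{3.1}$$
For immersions of class $W^{2,*}$ this follows by smooth approximation of $x$.

**Lemma 6.** *We have $N\in W^{2,*}$. Almost everywhere on $\{N>0\}$,*
$$\det A=KN-\tfrac12\Delta N+\frac{|\nabla N|^2}{2N}+\frac NQ\Big(\tfrac14(\Delta t)^2-\tfrac12|\mathring\nabla^2t-Y|^2\Big),\tag{3.2}$$
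*where $Y$ is trace free and $|Y|^2=|\nabla N|^2|\nabla t|^2/2N^2$.*

*Proof.* For a function $u$ one has, as distributions,
$$2\det\nabla^2u=\operatorname{div}\operatorname{div}(du^2-|\nabla u|^2\sigma)+K|\nabla u|^2 .$$
Summing over the components of $\mathbf X$ with the Minkowski signs gives
$$\langle\nabla^2_{11}\mathbf X,\nabla^2_{22}\mathbf X\rangle-\langle\nabla^2_{12}\mathbf X,\nabla^2_{12}\mathbf X\rangle=KN-\tfrac12\Delta N .$$
This proves the regularity.

On $\{N>0\}$ write $\nabla^2\mathbf X=d\mathbf X(\mathsf C)-A\nu_x+Be_0$. Here $e_0$ is the future unit normal orthogonal to $\nu_x$, and
$$\mathsf C^l_{ij}=(\delta_i^lN_j+\delta_j^lN_i-\sigma_{ij}N^l)/2N .$$
The left side above then equals $-|\nabla N|^2/2N+\det A-\det B$. Taking time components gives $B=\sqrt{N/Q}\,(\nabla^2t-Y)$ with $Y=dt(\mathsf C)$. ∎

The next lemma is a Lorentzian version of the spinorial Weierstrass representation [Fr].

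**Lemma 7.** *Let $\xi_i+\eta_i$, $i=1,2$, be zero modes of a stable pair, possibly zero. Put $F=\sum|\xi_i|^2$, $G=\sum|\eta_i|^2$ and $\kappa'=\frac12(aF+bG)$. There is a map $\mathbf X$ as above with*
$$Q=FG,\qquad \Delta t=\tfrac12(aF-bG),\qquad|\Delta x|\le\kappa' .\tag{3.3}$$
*If the modes are dependent, then $N\equiv0$. Otherwise $N>0$. In that case put $v'=\frac12\log(F/G)$. For one choice of $\nu_x$,*
$$\operatorname{tr}A=\kappa'\sqrt{N/Q},\qquad \operatorname{div}\omega=\Delta v',\tag{3.4}$$
*and for every smooth vector field $V$, with $\gamma=\mathcal L_V\sigma$,*
$$\int NT\cdot\gamma+\frac{\kappa'}Q\gamma(\nabla t,\nabla t)+aV(F)+bV(G)+2\mathring\gamma(\nabla v',\nabla t)=0 .\tag{3.5}$$

*Proof.* Identify Minkowski space with the Hermitian $2\times2$ matrices, with time function $\operatorname{tr}$ and quadratic form $-4\det$. For columns $u_i\in\mathbb C^2$, the complexified product satisfies
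$$\langle u_1u_2^*,u_3u_4^*\rangle=-2\det(u_1,u_3)\overline{\det(u_2,u_4)} .$$

Regard $\hat\xi,\hat\eta$ as columns and put $\mathsf d=\det(\hat\xi,\hat\eta)$. By (2.3), $\partial_{\bar z}(\hat\xi\hat\eta^*)$ is Hermitian. Since $\Sigma$ is simply connected, there is a Hermitian-valued $\mathbf X$ with $\mathbf X_z=-\frac12\hat\xi\hat\eta^*$. It is conformal, with $N=|\mathsf d|^2/\ell^2$ and $Q=FG$.

The vectors $L_+=\hat\xi\hat\xi^*/\ell$ and $L_-=\hat\eta\hat\eta^*/\ell$ are null normals with time components $F$ and $G$. They satisfy
$$\langle L_+,L_-\rangle=-2N,\qquad\Delta\mathbf X=\tfrac12(aL_+-bL_-).$$
This gives (3.3). Lemma 5 gives the dichotomy for $N$.

If $N>0$, take
$$\nu_x=\frac{e^{v'}L_--e^{-v'}L_+}{2\sqrt N},\qquad e_0=\frac{e^{v'}L_-+e^{-v'}L_+}{2\sqrt N}.$$
The formula for $\operatorname{tr}A$ follows. Differentiating $\partial_t=\sqrt{Q/N}\,e_0-d\mathbf X(\nabla t)/N$ shows that $\omega=\langle de_0,\nu_x\rangle$. Hence
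$$\omega=dv'-\operatorname{Re}\frac{\det(d\hat\xi,\hat\eta)-\det(\hat\xi,d\hat\eta)}{\mathsf d}=dv'-\operatorname{Re}\,(\partial-\bar\partial)\log\mathsf d ,$$
where the second equality uses (2.3). The last term is $\pm*d\arg\mathsf d$, which is divergence free. This proves (3.4).

To get (3.5), expand the integrand of (3.1) as
$$NT\cdot\gamma+\frac{\kappa'}Q\big(V(N)+2\nabla t\cdot\nabla(Vt)\big)+2\omega(\nabla(Vt)).$$
Then use (3.4), the relation $\kappa'V(\log Q)+2V(v')\Delta t=aV(F)+bV(G)$, and the identities
$$\begin{gathered}2\nabla t\cdot\nabla(Vt)=V|\nabla t|^2+\gamma(\nabla t,\nabla t),\\ \int\nabla u\cdot\nabla(Vt)=\int V(u)\Delta t+\mathring\gamma(\nabla u,\nabla t),\end{gathered}\tag{3.6}$$
the second with $u=v'$. ∎

## 4. An extremal problem

For $m,y\ge0$ let $\Phi(m,y)=\frac m2(1+\log\frac ym)$, with $\Phi(0,y)=0$ and with $\Phi(m,0)=-\infty$ for $m>0$. This function is concave, upper semicontinuous and homogeneous of degree one, and $\Phi\le y/2$. Fix $\tau$ and set
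$$\mathcal J(a,b,\kappa)=\int\Phi(\kappa+\rho,Wa)+\Phi(\kappa-\rho,Wb),\qquad \Lambda(\sigma)=\sup\mathcal J .$$
The supremum is over stable pairs $(a,b)$ and bounded functions $\kappa\ge|\rho|$.

For smooth positive $a,b$ and $\kappa=\sqrt{W^2ab+\rho^2}$, direct calculation gives
$$\mathcal J(a,b,\kappa)=\min_v\int\tfrac W2(ae^v+be^{-v})-\rho v .\tag{4.1}$$
Since $\int\rho=0$, the functional $\mathcal J$ is invariant under $(a,b)\mapsto(ca,b/c)$ for constants $c>0$. Hence
$$\mathcal J\le\max W\,\Big(\int a\int b\Big)^{1/2},\tag{4.2}$$
and $\Lambda$ is finite by Lemma 4. By conformal invariance of stability, every smooth function $\lambda>0$ satisfies
$$\Lambda(\lambda\sigma)=\sup\Big[\mathcal J(a,b,\kappa)+\frac12\int\kappa\log\frac{\lambda+q}{1+q}\Big].\tag{4.3}$$

**Theorem 8.** *If $(\sigma,\tau)$ is pinched, then $\Lambda(\sigma)=\mathcal M(\hat\sigma)$.*

Let $A_0$ be the second fundamental form of the convex embedding of $\hat\sigma$. Then $A_0>0$ and $\det A_0=\mathcal K$. The following is proved in §5.

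**Proposition.** *If $(\sigma,\tau)$ is pinched, there is a finite measure $\mathbf T$, with values in the nonnegative symmetric tensors, such that:*

- **(i)** $\int\mathbf T\cdot\mathcal L_V\hat\sigma=0$ *for all smooth vector fields $V$;*
- **(ii)** $\int\mathbf T\cdot\hat\sigma=\Lambda(\sigma)$;
- **(iii)** $\Lambda(\lambda\sigma)\ge\Lambda(\sigma)+\frac12\int W^2\log\frac{\lambda+q}{1+q}\,\operatorname{tr}\mathbf T$ *for all smooth $\lambda>0$;*
- **(iv)** $\mathbf T\cdot A_0\ge(2\mathcal K/W)\,dA$.

*Proof of Theorem 8.* Put $\delta=\Lambda-\mathcal M$ and $T_0=((\operatorname{tr}A_0)\sigma-A_0)/W$. The measure $T_0\,dA$ satisfies (i), by (3.1). It satisfies (ii) with $\mathcal M$ in place of $\Lambda$, and (iv) with equality. So
$$\mathfrak m=(\mathbf T-T_0\,dA)\cdot A_0$$
is a nonnegative measure.

Split the position vector of the convex embedding into normal and tangential parts. This gives $2\hat\sigma=2u_0A_0+\mathcal L_{V_0}\hat\sigma$, where $u_0>0$ is the support function about an interior point. Hence
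$$\delta=\int u_0\,d\mathfrak m\ge0 .\tag{4.4}$$

Now consider a smooth compact path of pinched conformal metrics, with $\tau$ fixed. Since $\operatorname{tr}\mathbf T\le\mathbf T\cdot\hat\sigma$, properties (ii) and (iii) show that $\Lambda$ is Lipschitz along the path.

Locally in the parameter, the convex embeddings can be chosen to vary smoothly [Ha, Part III, §2.1]. Thus $\dot{\hat\sigma}=2uA_0+\mathcal L_V\hat\sigma$, where $u$ is the normal velocity. We also have $\dot{\mathcal M}=\frac12\int T_0\cdot\dot{\hat\sigma}$ by [WY, Proposition 6.1]. By (iii) and (i), the lower right Dini derivative of $\delta$ satisfies
$$D_+\delta\ge\frac12\int(\mathbf T-T_0\,dA)\cdot\dot{\hat\sigma}=\int u\,d\mathfrak m .$$
By (4.4), $D_+\delta\ge-C\delta$. So if $\delta$ vanishes at the end of the path, it vanishes at the start. If $u\ge0$, then $\delta$ is nondecreasing.

For a constant $s>0$, the pair $(s\sigma,\tau)$ is pinched exactly when $|\mathring\nabla^2\tau|^2<2K(s+q)$. So we may first enlarge $\sigma$ by any constant factor. Let $\sigma_*=e^{2\upsilon}\sigma$ be a unit round metric. The metrics $e^{2\theta\upsilon}\sigma$, $0\le\theta\le1$, have positive curvature, so their large multiples are pinched. Hence $\sigma$ can be joined to $s\sigma_*$ through pinched metrics for all large $s$.

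The metric $s\sigma_*+d\tau^2$ is embedded by $\sqrt s\,y_{1/s}$, where $y_\epsilon$ is a smooth family of embeddings and $y_0$ is the unit sphere. Its normal velocity is positive for large $s$, so $\delta(s\sigma_*)$ is eventually nondecreasing. Moreover $\mathcal M=8\pi\sqrt s+O(s^{-1/2})$, while (4.2) and Lemma 4 give $\Lambda\le8\pi\sqrt{s+C}$. So $\delta(s\sigma_*)\to0$. Therefore $\delta(s\sigma_*)=0$ for large $s$, and $\delta(\sigma)=0$. ∎

## 5. Proof of the Proposition

Fix $M\ge2+2\max|\rho|$. Let $\Lambda_M$ be the supremum of $\mathcal J$ under the extra constraint $\kappa\le M$, so that $\Lambda_M\uparrow\Lambda$. Constants $c,C>0$ are independent of $M$ and of the parameter $\epsilon\in(0,1)$ below.

### Step 1. Regularized maximizers

Maximize $\mathcal J-\frac\epsilon2\int(a+b)$ over stable pairs with $a,b\le2M/\epsilon$ and over $|\rho|\le\kappa\le M$. The functional is concave and strongly upper semicontinuous, and the constraint set is weak-$*$ compact. So a maximizer exists. Its value of $\mathcal J$ tends to $\Lambda_M$ as $\epsilon\to0$.

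Apply Lemma 3 after maximizing in $\kappa$. By Lemma 5 we obtain at most two zero modes. Lemma 7 then gives $F$, $G$ and $\mathbf X$. Define $n,v\in W^{1,*}$ by
$$F+\epsilon=We^{n+v},\qquad G+\epsilon=We^{n-v}.$$
At almost every point, $(a,b,\kappa)$ maximizes
$$\Phi(\kappa+\rho,Wa)+\Phi(\kappa-\rho,Wb)-\tfrac12a(F+\epsilon)-\tfrac12b(G+\epsilon).$$
Maximizing in $a$ and $b$ leaves $-\kappa n-\rho v$. Therefore
$$\begin{gathered}a(F+\epsilon)=\kappa+\rho,\qquad b(G+\epsilon)=\kappa-\rho,\\ \kappa=M\text{ on }\{n<0\},\qquad \kappa=|\rho|\text{ on }\{n>0\},\end{gathered}\tag{5.1}$$
and $\mathcal J=\int\kappa-\kappa n-\rho v$.

By (3.3), $\Delta t=\rho-\frac\epsilon2(a-b)$. So $\int a=\int b$, and both are at most $C$ by Lemma 4. By (5.1), $\kappa\le|\rho|+W\sqrt{ab}$. Lemma 4 and Bochner's formula now give
$$\int_{B_r}\kappa\le Cr,\qquad|\Delta x|\le\kappa\le M,\qquad\|\nabla^2x\|_2^2\le CM .\tag{5.2}$$

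On $\{n<0\}$, raise $\kappa$ by $\frac M4\min(1,|n|)$ and keep $a,b$ fixed. The $\kappa$-derivative of the integrand of $\mathcal J$ is $\frac12\log\frac{W^2ab}{\kappa^2-\rho^2}$. It equals $|n|$ at $\kappa=M$ and decreases at a rate of at most $4/(3M)$. Hence
$$M\int_{n<0}\min(|n|,n^2)\le6(\Lambda_{2M}-\mathcal J).\tag{5.3}$$

### Step 2. The limit $\epsilon\to0$ with $M$ fixed

The functions $\epsilon a$ and $\epsilon b$ are bounded and tend to $0$ in $L^1$. So $\kappa'-\kappa\to0$ in every $L^s$. After adding constants, $t\to\tau$ in every $W^{2,s}$. Along a subsequence, $\kappa$ converges weak-$*$, and $x$ converges weakly in every $W^{2,s}$ and strongly in $C^1$.

The zero modes are bounded in $W^{1,2}$, since $\int a^2F+b^2G\le CM$. So we may assume that $F$ and $G$ converge almost everywhere and in every $L^s$. By (5.1),
$$(F+\epsilon)^{-1}\le a+G+\epsilon,\qquad(G+\epsilon)^{-1}\le b+F+\epsilon,$$
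and the right sides are bounded in $L^1$ for fixed $M$. It follows that $n$ and $v$ converge almost everywhere and in every $L^s$. It also follows that $\epsilon/(F+\epsilon)$ and $\epsilon/(G+\epsilon)$ tend to $0$ in every $L^s$.

From now on $x,N,\kappa,n,v$ denote the limits, and the approximations carry a subscript $\epsilon$. The map $(\tau,x)$ is as in §3, with $Q=N+q=W^2e^{2n}$. The bounds (5.2) persist. Almost everywhere,
$$\kappa=M\text{ on }\{N<1\},\quad\kappa=|\rho|\text{ on }\{N>1\},\quad\operatorname{tr}A=\kappa\sqrt{N/Q}\text{ on }\{N>0\}.\tag{5.4}$$
In particular $|\{N<1\}|\le C/M$. We take $M$ so large that $N\not\equiv0$. Then $N_\epsilon>0$ for small $\epsilon$, by Lemma 7.

Passing to the limit in the value of $\mathcal J$ and in (4.3) gives
$$\Lambda_M=\int\kappa-\kappa n-\rho v,\qquad\Lambda(\lambda\sigma)\ge\Lambda_M+\frac12\int\kappa\log\frac{\lambda+q}{1+q}.\tag{5.5}$$
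The bound $\int a+b\le C$ passes to the limit by truncating the exponentials, and yields
$$\int(\kappa+\rho)e^{-n-v}+(\kappa-\rho)e^{-n+v}\le C.\tag{5.6}$$

### Step 3. Consequences of the Gauss equation

We first show that $N\le1$. On $\{N>1\}$ we have $\det A\le\frac14(\operatorname{tr}A)^2=N\rho^2/4Q$. So (3.2) gives
$$\tfrac12\Delta N\ge N\Big(K-\frac{|\mathring\nabla^2\tau-Y|^2}{2Q}\Big).$$
Near a maximum point with $N>1$, the tensor $Y$ is small because $N\in C^1$, and $Q>W^2$. By (P), the right side is then bounded below by a positive constant. This contradicts the maximum principle. Thus $N\le1$ and $n\le0$.

Almost everywhere on $\{N=1\}$, (3.2) gives $\det A=\mathcal K$. So $A>0$ there, and $\kappa\ge2W\sqrt{\mathcal K}$. By (P) and (5.4), $\kappa\ge|\rho|+c$ almost everywhere on $\Sigma$. Then (5.6) gives
$$\int e^{|v|}\le C.\tag{5.7}$$

Set $T_M=NT$ on $\{N>0\}$ and $T_M=0$ elsewhere. Then $|T_M|\le|\nabla^2x|$. On $\{N>0\}$ we have $\operatorname{tr}T_M=N\kappa/Q\le\kappa$ and $\det T_M=(N/Q)\det A$.

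The least eigenvalue of a symmetric $2\times2$ matrix with positive trace is at least $\det/\operatorname{tr}$. For $T_M$ on $\{0<N<1\}$, this ratio is $\det A/M$. Since $\frac NQ|Y|^2\le|\nabla N|^2/2N$, formula (3.2) gives $\det A\ge-\frac12\Delta N-C_0$, with $C_0=\max|\mathring\nabla^2\tau|^2$. Also $\Delta N=0$ almost everywhere on $\{N=0\}\cup\{N=1\}$. Therefore
$$S_M:=T_M+M^{-1}\big(\tfrac12\Delta N+C_0\big)\sigma\ge0\quad\text{almost everywhere on }\Sigma.\tag{5.8}$$

The tensors $T_M$ and $S_M$ have the same trace-free part, so $|T_M|\le\operatorname{tr}T_M+\operatorname{tr}S_M$. Integrate this against a cutoff at scale $r$ and move $\Delta$ onto the cutoff. With (5.2) we obtain
$$\int_{B_r}|T_M|\le Cr\qquad\text{for }r\ge1/M.\tag{5.9}$$

### Step 4. The limit $M\to\infty$

Put $\mathcal E_M=M\int\min(|n|,n^2)$. By (5.3), $\mathcal E_M\le6(\Lambda_{2M}-\Lambda_M)$, which is summable over $M=2^j$. As in Struwe's monotonicity trick, we choose a sequence $M\to\infty$ along which
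$$\mathcal E_M\log M\to0.\tag{5.10}$$
We have $1-N\le C\min(1,|n|)$ and $|\{n\ne0\}|\le C/M$. So the Cauchy–Schwarz inequality and (5.2) give
$$M\int(1-N)^2\le C\mathcal E_M,\qquad M\int|n|\to0,\qquad\int(1-N)(M+|\nabla^2x|)\to0.\tag{5.11}$$

By (5.9) and (5.7), we may assume that $T_M\,dA\rightharpoonup\mathbf T$ as measures and that $v\rightharpoonup v_\infty$ in $L^2$. Since $S_M-T_M\to0$ as distributions, $\mathbf T\ge0$. On $\{N=1\}$,
$$S_M\cdot A_0\ge T_M\cdot A_0\ge2\sqrt{\det T_M\det A_0}=2\mathcal K/W .$$
Elsewhere $S_M\cdot A_0\ge0$. This proves (iv).

Let $\omega_M=\omega$ on $U=\{N>\frac14\}$ and $\omega_M=0$ elsewhere. From the definitions,
$$|\kappa-W^2\operatorname{tr}T_M|\le M(1-N),$$
$$|\omega_M-T_M(\nabla\tau,\cdot)+(\operatorname{tr}T_M)d\tau|\le C(1-N)|\nabla^2x|.$$
So by (5.11),
$$\kappa\,dA\rightharpoonup W^2\operatorname{tr}\mathbf T,\qquad\omega_M\,dA\rightharpoonup\boldsymbol\omega:=\mathbf T(\nabla\tau,\cdot)-(\operatorname{tr}\mathbf T)\,d\tau .$$
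Now (5.5) gives (iii), and also
$$\Lambda=\int W^2\operatorname{tr}\mathbf T-\int v_\infty\Delta\tau .\tag{5.12}$$

Next we pass to the limit in (3.5), letting first $\epsilon\to0$ and then $M\to\infty$. By (5.1),
$$aV(F)+bV(G)=\kappa_\epsilon V(q)/W^2+2\kappa_\epsilon V(n_\epsilon)+2\rho V(v_\epsilon).$$
We treat the terms in three groups.

- The first two terms of (3.5) converge weakly on $\{N>0\}$ as $\epsilon\to0$. Their integrals over $\{N=0\}$ are $O(\sqrt\alpha+\alpha)$, where $\alpha=M|\{N=0\}|$ tends to $0$ by (5.11). Replacing $Q$ by $W^2$ in the second term costs $O(M\int(1-N))$. By (3.6), that term then combines with $\kappa V(q)/W^2$ to give $2\kappa W^{-2}\nabla\tau\cdot\nabla(V\tau)$.

- We have $\kappa_\epsilon V(n_\epsilon)=MV(\min(n_\epsilon,0))+|\rho|V(\max(n_\epsilon,0))$. After integration by parts, its integral tends to $-M\int n\operatorname{div}V$. This tends to $0$ as $M\to\infty$.

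- Since $|\nabla t_\epsilon|\le\sqrt{FG}$,
$$|\nabla v'_\epsilon-\nabla v_\epsilon|\,|\nabla t_\epsilon|\le\frac{\epsilon\sqrt G}{F+\epsilon}|\nabla\xi|+\frac{\epsilon\sqrt F}{G+\epsilon}|\nabla\eta| .$$
The right side tends to $0$ in $L^1$, by Step 2. Integrating by parts and using (3.6), we find that $\int\rho V(v_\epsilon)+\mathring\gamma(\nabla v'_\epsilon,\nabla t_\epsilon)$ tends to $-\int v\,\Delta(V\tau)$.

Altogether,
$$\int\mathbf T\cdot\mathcal L_V\sigma+2\int\nabla\tau\cdot\nabla(V\tau)\operatorname{tr}\mathbf T-2\int v_\infty\Delta(V\tau)=0.\tag{5.13}$$
Equations (5.12) and (5.13) become (ii) and (i) once we know that
$$\Delta v_\infty=\operatorname{div}\boldsymbol\omega .\tag{5.14}$$

### Step 5. Proof of (5.14)

We must show that the set where $N$ is small leaves no defect. We use a quantitative form of Painlevé's removability argument.

We have $|\nabla x|^2=2N+q\le C$ and $|\Delta x|\le M$. Interior estimates at scale $1/M$ give, on every ball of that radius,
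$$\|\nabla^2x\|_{L^4(B_{1/M})}+\|\nabla N\|_{L^4(B_{1/M})}\le CM^{1/2}.\tag{5.15}$$
So $N$ oscillates by at most $\frac18$ on balls of radius $c/M$.

A maximal $1/M$-separated subset of $\{N\le\frac34\}$ therefore has at most $CM^2\int(1-N)^2$ points. On each corresponding ball of radius $1/M$, (5.15) gives $\int|\nabla N|\le C/M$. Hence
$$\int_{N\le3/4}|\nabla N|\le C\mathcal E_M.\tag{5.16}$$

Let $v_1$ be the solution of $\Delta v_1=\operatorname{div}\omega_M$ with mean zero. Since $|\omega_M|\le C|T_M|$, Green's formula gives
$$|v_1(y)|\le C\int\frac{|T_M|}{d(y,\cdot)} .$$
Use (5.15) within distance $1/M$ of $y$, and (5.9) on dyadic annuli beyond. This gives $|v_1|\le C\log M$. The same formula shows that $\|v_1\|_{3/2}\le C$.

Put $u=v-v_1$. On compact subsets of $U$ we have $\omega_\epsilon\rightharpoonup\omega$ and $v'_\epsilon\to v$ in $L^1$, since $FG\ge N_\epsilon$ is bounded below there. By (3.4),
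$$\int u\,\Delta\varphi=0\quad\text{for all smooth }\varphi\text{ with }\operatorname{supp}d\varphi\subset U.$$
So $u$ is harmonic in $U$. Every smooth Jordan curve in $U$ separates the sphere. Taking $\varphi$ equal to $0$ and $1$ on the two sides of a collar of such a curve shows that $u$ has zero flux across it. Hence $u$ has a single-valued harmonic conjugate $u^*$ on $U$.

Each point of $\{N\ge\frac12\}$ is the center of a ball of radius $c/M$ contained in $U$. By (5.7) and Jensen's inequality, the mean of $|v|$ on that ball is at most $C\log M$. Since $u$ is harmonic,
$$|u|\le C\log M\quad\text{on }\{N\ge\tfrac12\}.$$

Choose a smooth $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[\frac34,1]$, and set
$$\Xi=\chi(N)\exp\frac{u+iu^*}{\log M}.$$
The exponential is holomorphic on $U$ and uniformly bounded on $\{N\ge\frac12\}$. By (5.16), $\|\bar\partial\Xi\|_1\le C\mathcal E_M$. By the Cauchy formula on the sphere, $\Xi$ is within $C\mathcal E_M$ of a constant in $L^1$.

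On $\{N\ge\frac34\}$ we have $|\Xi|=e^{u/\log M}\in[C^{-1},C]$. Taking logarithms, we find constants $c_M$ with
$$\int_{N\ge3/4}|u-c_M|\le C\mathcal E_M\log M .$$
The right side tends to $0$ by (5.10). The functions $u$ are bounded in $L^{3/2}$, and $|\{N<\frac34\}|\to0$. So the $c_M$ are bounded and $u-c_M\to0$ in $L^1(\Sigma)$. Therefore $\Delta v-\operatorname{div}\omega_M\to0$ as distributions. This proves (5.14) and the Proposition. ∎

## 6. Proof of Theorem 1(A)

Fix a spin structure on $\Omega$. On the rank-two spinor bundle, with skew-Hermitian Clifford multiplication and Dirac operator $D$, put
$$\tilde\nabla_j=\nabla_j+\tfrac i2p_{jl}\,e_l\cdot,\qquad\tilde D=D-\tfrac i2\operatorname{tr}p,\qquad Z_j=\langle ie_j\cdot\psi,\psi\rangle .$$
Then $|Z|\le|\psi|^2$. On $\Sigma$, the involution $\Gamma=i\nu\cdot$ has eigenbundles $S^\pm$ and anticommutes with $\mathsf D=\sum_{j=1}^2\nu\cdot e_j\cdot\nabla^\Sigma_j$. Witten's identity [Wi], with its boundary term, reads
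$$\begin{aligned}&\int_\Sigma\big\langle\mathsf D\psi-\tfrac12(k+P\Gamma)\psi+\tfrac i2\varpi\cdot\psi,\psi\big\rangle\\&\qquad=\int_\Omega|\tilde\nabla\psi|^2-|\tilde D\psi|^2+\tfrac12\big(\mu|\psi|^2+J\cdot Z\big).\end{aligned}\tag{6.1}$$

Prescribing the $S^+$ component is an elliptic boundary condition for $\tilde D$ [BB]. The adjoint problem is the operator for $-p$, with vanishing $S^-$ component. For an element of its kernel, (6.1) gives
$$\int_\Omega|\tilde\nabla^{(-p)}\psi|^2\le-\frac12\int_\Sigma(k-P)|\psi|^2,$$
so $\psi=0$. Thus $\tilde D\psi=0$ has a smooth solution with any prescribed smooth $S^+$ component.

Write $\varpi=d\beta+*d\beta'$ and put
$$a=(k+P)e^{-\beta},\qquad b=(k-P)e^{\beta}.$$
Taking $v=\phi+\beta$ in (4.1) shows that $\mathfrak H=\mathcal J(a,b,\kappa)$, where $\kappa=\sqrt{W^2ab+\rho^2}$.

For a real function $u$ on $\Sigma$,
$$e^{u\Gamma}\mathsf De^{u\Gamma}=\mathsf D+i\,du\cdot,\qquad e^{-iu}\mathsf De^{iu}=\mathsf D\pm i\,(*du)\cdot,$$
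where the sign depends on the orientation. So the substitution $\psi|_\Sigma=e^{-\beta\Gamma/2\mp i\beta'/2}(\xi+\eta)$ turns the left side of (6.1) into
$$\int_\Sigma2\operatorname{Re}\langle\mathsf D\xi,\eta\rangle-\tfrac a2|\xi|^2-\tfrac b2|\eta|^2 .$$
Complete the square in $\eta$. For every smooth $\xi$, the corresponding solution $\psi$ satisfies
$$\int_\Sigma\tfrac2b|\mathsf D\xi|^2-\tfrac a2|\xi|^2\ge\int_\Omega|\tilde\nabla\psi|^2.\tag{6.2}$$
By density, (2.1) holds, so $(a,b)$ is stable. Theorem 8 gives $\mathfrak H\le\Lambda=\mathcal M(\hat\sigma)$, that is, $E\ge0$.

Suppose that $E=0$. Then $(a,b)$ maximizes $\mathcal J(\cdot,\cdot,\kappa)$ among stable pairs. Lemma 3 gives zero modes with $aF=\kappa+\rho$ and $bG=\kappa-\rho$. So $FG=W^2$ and $\Delta t=\Delta\tau$, and (3.3) gives $N=1$.

By Lemma 7 there are two independent zero modes, which are smooth. Their $S^+$ components are independent and make the left side of (6.2) vanish. Hence $\Omega$ carries two independent $\tilde\nabla$-parallel spinors, and $\tilde\nabla$ is flat. This connection is the spin lift of the Lorentz connection that $(g,p)$ defines on $T\Omega\oplus\mathbb R$. Its flatness is the Gauss–Codazzi system for a hypersurface of Minkowski space. ∎

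## 7. Proofs of Theorem 2 and Theorem 1(B)

*Proof of Theorem 2.* Suppose that $(D+iw)\psi=0$ on $\Omega$. Use the identity
$$|(D+iw)\psi|^2=|D\psi|^2+w^2|\psi|^2-w\operatorname{div}Z,$$
formula (6.1) with $p=0$, and the divergence theorem for $|\psi|^2X$, as in [WY, Theorem 5.1]. With the curvature hypothesis they give
$$\begin{aligned}\int_\Sigma\langle\mathsf D\psi,\psi\rangle-\tfrac H2|\psi|^2&\ge\int_\Omega|\nabla\psi|^2+\tfrac12|X|^2|\psi|^2+\tfrac12X|\psi|^2\\&\ge\frac12\int_\Omega|\nabla\psi|^2.\end{aligned}\tag{7.1}$$

On $\Sigma$, the Lichnerowicz formula and $|\nabla\psi|^2\ge\frac12|\mathsf D\psi|^2$ give Friedrich's inequality $\mathsf D^2\ge K$. The square root is operator monotone, so $|\mathsf D|\ge\sqrt K$.

Choose a smooth $m$ with $\max(0,-H)<m<2\sqrt K$. Then $D_0=\mathsf D+\frac m2$ is invertible, and it is negative definite on the negative spectral subspace of $\mathsf D$.

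*The potential $\mathcal V=\frac12(H+m)$ is stable for $D_0$.* Consider the Atiyah–Patodi–Singer problem for $D+iw$, with boundary values in the negative spectral subspace. It is a zeroth-order perturbation of a self-adjoint elliptic problem, so it has index zero [BB]. Its kernel is trivial by (7.1). So every smooth boundary spinor splits as $\psi_1+\psi_2$, where $\psi_1$ extends to a solution of $(D+iw)\psi=0$ and $\psi_2$ lies in the negative spectral subspace.

Let $0\le\theta<1$ and let $\mathcal Q$ be the quadratic form of $D_0-\theta\mathcal V$. If $\psi_1+\psi_2$ is in the kernel of this operator, then $\mathcal Q(\psi_1)=\mathcal Q(\psi_2)$. But
$$\mathcal Q(\psi_1)\ge(1-\theta)\int\mathcal V|\psi_1|^2,\qquad \mathcal Q(\psi_2)\le-c\int|\psi_2|^2 .$$
So $\psi_1=\psi_2=0$, which proves stability.

*Replacing $H$ by a positive function.* Fix $M>\max|H|$. Maximize $\int H'$ over measurable $H'$ with $-m\le H'\le M$ for which $\mathcal V'=\frac12(H'+m)$ is stable for $D_0$. A maximizer exists, and $\int H\le\int H'$.

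Lemma 3 gives solutions of $\mathsf D\psi_i=\frac12H'\psi_i$ with the following property. If $u=\sum|\psi_i|^2$, then $H'=-m$ on $\{u>1\}$ and $H'=M$ on $\{u<1\}$.

Test the Lichnerowicz formula with $\varphi\psi_i$, for smooth real $\varphi$. The term containing $d\varphi\cdot\psi_i$ drops out, because Clifford multiplication is skew-Hermitian. So $u\in W^{2,*}$ and
$$\Delta u=Ku+2\sum_i\big(|\nabla\psi_i|^2-|\mathsf D\psi_i|^2\big)\ge\big(K-\tfrac14H'^2\big)u .$$

On $\{u>1\}$ the right side is positive, so $u\le1$ by the maximum principle. Almost everywhere on $\{u=1\}$ we have $\Delta u=0$, so $H'^2\ge4K$. Since $H'\ge-m$, this forces $H'\ge2\sqrt K$ there. Hence $H'\ge c>0$ almost everywhere.

*Conclusion.* For $0\le\theta<1$ we can write $\frac12(\theta H'+m)=\zeta^2\mathcal V'$ with $\|\zeta\|_\infty<1$. Since $\mathcal V'$ is stable, $D_0-\zeta^2\mathcal V'=\mathsf D-\frac\theta2H'$ is injective. Thus $(H',H')$ is a stable pair. Theorem 8 with $\tau=0$ gives
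$$\int H\le\int H'=\mathcal J(H',H',H')\le\mathcal M(\sigma).\qquad∎$$

*Proof of Theorem 1(B).* The graph of $f$ has boundary metric $\hat\sigma$. By the Schoen–Yau identity [SY] and [WY, Theorem 4.1 and Remark 5.1], it carries a vector field $X$ with
$$\tilde R\ge2|X|^2-2\operatorname{div}X,\qquad\tilde k-\langle X,\tilde\nu\rangle=h_{\rm Jang}/W .$$
The metric $\hat\sigma$ has curvature $\mathcal K/W^2$ and area element $W\,dA$. So Theorem 2 applies with $w=0$, and
$$\mathfrak H\le\int h_{\rm Jang}\le\mathcal M(\hat\sigma).\qquad∎$$

**Remark 9 (blow-up).** Chow [Ch, Proposition 2.1, Lemmas 2.2 and 2.3] proves the following when $k>|P|$. The regularized Jang equations have smooth solutions $f_j$ on $\Omega$ with boundary value $\tau$. As the regularization is removed, a subsequence converges smoothly near $\Sigma$ to a solution $f$. The graphs satisfy the curvature hypothesis of Theorem 2, with $w_j\to0$ on $\Sigma$. Their boundary quantities $H$ converge uniformly to $h_{\rm Jang}/W$, computed from $f$.

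Applying Theorem 2 to these graphs and letting $j\to\infty$ shows that (B) holds without condition (2), for this choice of $h_{\rm Jang}$.

## 8. An example and an application

**Condition (3) is not automatic.** Let $\Omega$ be a hemisphere of $S^3$, with $p=0$. Let $\tau=cy$, where $y$ is a first spherical harmonic and $c$ is small. Jang's equation is the minimal surface equation. By the implicit function theorem, its solution is $cf_1+O(c^3)$ in $C^{2,\alpha}$, where $f_1$ is the harmonic extension of $y$. Since $\nu(f_1)=\beta y$ for a constant $\beta>0$,
$$h_{\rm Jang}=-\beta c^2|\nabla y|^2+O(c^4).$$
On a slightly smaller cap we have $k>0$, and $h_{\rm Jang}$ is still negative somewhere. For this filling (3) fails, while both (A) and (B) apply.

**Corollary 10.** *Suppose that $K>0$ and that $\tau=0$ is a critical point of $E(\Sigma,\cdot)$. Suppose also that the convex embedding $\Sigma_0\subset\mathbb R^3$ of $\sigma$ has mean curvature greater than $\sqrt{k^2-P^2}$. Then $E(\Sigma,\tau)\ge E(\Sigma,0)$ for every $\tau$ satisfying (P).*

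*Proof.* Under these hypotheses, [CWY, Theorem 1] gives $E(\Sigma,\tau)\ge E(\Sigma,0)+E(\Sigma_0,\tau)$ whenever $\mathcal K>0$. The last term is nonnegative by Theorem 1(A). ∎

In [CWY] this minimizing property is proved for $\tau$ near $0$, and for axially symmetric $\sigma$ and $\tau$.

## References

- [AKY] A. Alaee, M. Khuri, S.-T. Yau, *Geometric inequalities for quasi-local masses*, arXiv:1910.07081.
- [Am] B. Ammann, *The smallest Dirac eigenvalue in a spin-conformal class and cmc-immersions*, arXiv:math/0309061.
- [B1] C. Bär, *Upper bound for the total mean curvature of spin fill-ins*, arXiv:2601.06713.
- [B2] C. Bär, *The lower mean curvature bound in Gromov's mean-of-the-mean-curvature conjecture*, arXiv:2609.01189.
- [BB] C. Bär, W. Ballmann, *Guide to elliptic boundary value problems for Dirac-type operators*, in Arbeitstagung Bonn 2013, Birkhäuser, 2016.
- [Ch] T.-K. A. Chow, *Quasilocal mass and rigidity for spin initial data sets*, arXiv:2612.15231.
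- [CWY] P.-N. Chen, M.-T. Wang, S.-T. Yau, *Minimizing properties of critical points of quasi-local energy*, arXiv:1302.5321.
- [FHH] G. Frenck, B. Hanke, S. Hirsch, *Surgery and total mean curvature*, arXiv:2601.10617.
- [Fr] T. Friedrich, *On the spinor representation of surfaces in Euclidean 3-space*, J. Geom. Phys. 28 (1998).
- [Ha] R. Hamilton, *The inverse function theorem of Nash and Moser*, Bull. Amer. Math. Soc. 7 (1982).
- [HMR] O. Hijazi, S. Montiel, S. Raulot, *On a Liu–Yau type inequality for surfaces*, arXiv:1502.04087.
- [LY] C.-C. M. Liu, S.-T. Yau, *Positivity of quasi-local mass II*, J. Amer. Math. Soc. 19 (2006).
- [MY] P. Mondal, S.-T. Yau, *Compact proof of the positivity of quasi-local masses for a class of initial data*, arXiv:2609.17361.
- [Ra] S. Raulot, *The Dirac operator on untrapped surfaces*, arXiv:1110.3395.
- [ST] Y. Shi, L.-F. Tam, *Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature*, J. Differential Geom. 62 (2002).
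- [SY] R. Schoen, S.-T. Yau, *Proof of the positive mass theorem II*, Comm. Math. Phys. 79 (1981).
- [Wi] E. Witten, *A new proof of the positive energy theorem*, Comm. Math. Phys. 80 (1981).
- [WY] M.-T. Wang, S.-T. Yau, *Isometric embeddings into the Minkowski space and new quasi-local mass*, Comm. Math. Phys. 288 (2009), arXiv:0805.1370.
- [ZAY] B. Zhao, L. Andersson, S.-T. Yau, *Some remarks on Wang–Yau quasi-local mass*, arXiv:2402.19310.
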